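\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,fullpage,mathrsfs}

\newtheorem{Remark}{Remark}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Conjecture}{Conjecture}

\newcommand{\E}{\mathscr{E}}

\begin{document}

\title{A short proof of an algebraic independence theorem of Abdesselam on binary form invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For even $k$, transvection with a binary form of degree $2k$ is a linear operator on forms of degree $k$. In connection with a conjecture of Dixmier, Abdesselam proved that the traces of its powers with exponents $2,\ldots,k+1$ are algebraically independent. His argument combines a Jacobian computation with a positivity theorem for alternating sums of products of binomial coefficients. We give a short proof which needs neither. We restrict the characteristic polynomial to a flag of affine spaces along which the rank of the operator grows by one at each step. The one sum that must be shown not to vanish telescopes by Pascal's rule.
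\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The ground field is $\mathbb{C}$. Let $S_d$ be the space of homogeneous polynomials of degree $d$ in $x_1,x_2$. The group $SL_2$ acts on $S_d$ by linear substitution, and the polynomial functions on $S_d$ which it fixes form the graded ring ${\rm Inv}_d$. Generators of this ring are known only for small $d$; the octavic, for instance, is treated by Shioda~\cite{Shioda}. A more modest goal is to find a homogeneous system of parameters (HSOP), that is, a list of algebraically independent homogeneous invariants which generate a subring over which ${\rm Inv}_d$ is a finite module. The possible degrees of such systems have been studied by Brouwer, Draisma and Popoviciu~\cite{BrouwerDP} and by Han~\cite{Han}. When $4$ divides $d$, Dixmier~\cite{Dixmier} put forward an explicit candidate, built from transvectants.

The $k$-th transvectant of $F\in S_m$ and $G\in S_n$, where $0\le k\le\min(m,n)$, is
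\begin{equation}
(F,G)_k=\frac{(m-k)!\,(n-k)!}{m!\,n!}\sum_{l=0}^{k}(-1)^l\binom{k}{l}
\frac{\partial^k F}{\partial x_1^{k-l}\partial x_2^{l}}\,
\frac{\partial^k G}{\partial x_1^{l}\partial x_2^{k-l}}\ .
\label{transdef}
\end{equation}
From now on $k\ge 2$ is even and $d=2k$. Each $F\in S_{2k}$ defines, for $n\ge k$, an endomorphism $\mathcal{L}_n^F:G\mapsto (F,G)_k$ of $S_n$. Hilbert~\cite{Hilbert} showed that the coefficients of its characteristic polynomial are invariants of $F$. The same is therefore true of
\[
\mathscr{P}_{n,r}(F)={\rm tr}\left[(\mathcal{L}_n^F)^r\right]\ .
\]
In terms of these traces, Dixmier's proposal reads as follows.

\begin{Conjecture}[Dixmier {\cite[Conjecture $3'$]{Dixmier}}]
The invariants $\mathscr{P}_{d-2,2},\ldots,\mathscr{P}_{d-2,d-1}$ are a HSOP for ${\rm Inv}_d$.
\end{Conjecture}

The case $d=4$ is classical, and the case $d=8$ was verified in~\cite{Dixmier} and~\cite{LittelmannP}. Abdesselam~\cite[Conjecture 2]{Abdesselam} conjectured more generally that $\mathscr{P}_{n,2},\ldots,\mathscr{P}_{n,n+1}$ is a regular sequence in ${\rm Inv}_d$ whenever $k\le n\le 2k-2$. For $n=k$ he obtained the following result, of which we give a new proof.

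\begin{Theorem}[Abdesselam {\cite[Theorem 1]{Abdesselam}}]\label{mainthm}
For every even $k\ge 2$, the invariants $\mathscr{P}_{k,2},\mathscr{P}_{k,3},\ldots,\mathscr{P}_{k,k+1}$ of the binary form of degree $2k$ are algebraically independent over $\mathbb{C}$.
\end{Theorem}

The only earlier proof known to us is the original one~\cite[\S2 and \S3]{Abdesselam}. It evaluates the Jacobian matrix at the nullform $x_1^{k-1}x_2^{k+1}$, where the rank is maximal provided that none of the sums
\begin{equation}
\sum_{j=0}^{k-r+1}(-1)^{rj}\binom{k}{j}\binom{k}{j+1}\cdots\binom{k}{j+r-1}\ ,
\qquad 2\le r\le k+1\ ,
\label{oldsums}
\end{equation}
is zero. The difficulty lies with odd $r$. These sums are rewritten as members of a multiparameter family, whose positivity is then deduced from a recursion of Guo, Jouhet and Zeng~\cite{GuoJZ} and from von Szily's identity. Both of the latter are derived from the Chu-Vandermonde Theorem.

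Our proof uses no Jacobian, and the sums (\ref{oldsums}) never arise. We start at the form $(x_1-x_2)^{2k}$, whose operator has rank one, and free its coefficients one at a time, alternately from the two ends. This gives affine spaces $V_1\subset\cdots\subset V_{k+1}$ such that $\mathcal{L}_k^F$ has rank at most $r$ on $V_r$. It is then enough to exhibit, for each $r\ge 2$, one form in $V_r$ whose operator has $r$ nonzero eigenvalues. Doubling at most two coefficients of $(x_1-x_2)^{2k}$ produces such a form. The argument also shows that the $k$ invariants stay independent on the $k$-dimensional space $V_{k+1}$.

Several ingredients are old. The characteristic polynomial of $\mathcal{L}_k^F$ is, up to normalization, Sylvester's ``lambdaic'' (see~\cite[No.~84]{Cayley}), and the low rank of its matrix on special forms belongs to Sylvester's theory of the catalecticant. The matrix, in other coordinates, and the passage from traces to the characteristic polynomial also appear in~\cite{Abdesselam}. Our induction along the flag is modeled on the textbook proof that the elementary symmetric polynomials are independent~\cite[Ch.~IV, \S6]{Lang}. Nonvanishing principal minors play a comparable role in Friedland's solution of the multiplicative inverse eigenvalue problem~\cite{Friedland} (see also~\cite{RosenthalW}). No result from these sources is assumed below.

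The reduction to a nonvanishing statement is carried out in \S2, and that statement is proved in \S3. The remaining sections are not needed for the proof: \S4 works out the quartic and the octavic, and \S5 comments on the scope of the method.

\section{Reduction to a nonvanishing statement along a flag}

We use the affine coordinates $u_{-k},\ldots,u_k$ on $S_{2k}$, centered at $(x_1-x_2)^{2k}$, defined by
\[
F=\sum_{s=0}^{2k}(-1)^s\binom{2k}{s}(1+u_{s-k})\,x_1^{2k-s}x_2^{s}\ .
\]
Put $w_i=(-1)^i\binom{k}{i}$. With rows and columns numbered from $0$ to $k$, let $W$ be the diagonal matrix with entries $w_i$, let $J$ be the matrix whose entries all equal $1$, and let $U=(u_{i-j})$.

\begin{Proposition}\label{matrixprop}
In the basis $x_1^{k-i}x_2^i$, $0\le i\le k$, the matrix of $\mathcal{L}_k^F$ is $W(J+U)$.
\end{Proposition}

\noindent{\bf Proof:}
For $G=x_1^{k-j}x_2^j$ only the term $l=k-j$ of (\ref{transdef}) survives, so
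\[
(F,G)_k=(-1)^{k-j}\frac{k!}{(2k)!}\,\frac{\partial^k F}{\partial x_1^{j}\partial x_2^{k-j}}\ .
\]
The monomial $x_1^{k-i}x_2^i$ comes from the term $s=k+i-j$ of $F$, and its coefficient is
\[
(-1)^{k-j+s}\frac{k!}{(2k)!}\binom{2k}{s}\frac{(2k-s)!\,s!}{(k-i)!\,i!}\,(1+u_{i-j})
=w_i\,(1+u_{i-j})\ ,
\]
as claimed.
\qed

\medskip
Let $\E_r(F)$ be the $r$-th elementary symmetric function of the eigenvalues of $\mathcal{L}_k^F$. The trace is $\E_1=(1+u_0)(1-1)^k=0$, so Newton's identities give
\[
\mathbb{C}[\mathscr{P}_{k,2},\ldots,\mathscr{P}_{k,k+1}]=\mathbb{C}[\E_2,\ldots,\E_{k+1}]\ .
\]
Theorem \ref{mainthm} says that this algebra has transcendence degree $k$. It is thus equivalent to the algebraic independence of $\E_2,\ldots,\E_{k+1}$.

For $1\le r\le k+1$, set
\[
p=\left\lfloor \frac{r}{2}\right\rfloor\ ,\qquad
q=\left\lfloor \frac{r-1}{2}\right\rfloor\ ,\qquad
V_r=\{F\in S_{2k}\ |\ u_m=0\ \text{ for }\ q-k\le m\le k-p\}\ .
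\]
These are nonempty affine spaces, and $V_1\subset V_2\subset\cdots\subset V_{k+1}$. Row $i$ of $U$ consists of the $u_m$ with $i-k\le m\le i$, so it vanishes on $V_r$ when $q\le i\le k-p$. There are only $p+q=r-1$ other rows, and $J$ has rank one. Hence $\mathcal{L}_k^F$ has rank at most $r$ on $V_r$, and consequently
\begin{equation}
\E_r=0\ \text{ on }\ V_{r-1}\ ,\qquad 2\le r\le k+1\ .
\label{vanish}
\end{equation}

\begin{Proposition}\label{flagprop}
Suppose that, for each $r$ with $2\le r\le k+1$, the function $\E_r$ is not identically zero on $V_r$. Then $\E_2,\ldots,\E_{k+1}$ are algebraically independent on $V_{k+1}$, and therefore on $S_{2k}$.
\end{Proposition}

\noindent{\bf Proof:}
We show by induction on $r$ that $\E_2,\ldots,\E_r$ are independent on $V_r$. For $r=1$ the list is empty. Let $r\ge 2$, and suppose that $Q(\E_2,\ldots,\E_r)=0$ on $V_r$ for some nonzero polynomial $Q(y_2,\ldots,y_r)$. The polynomial functions on $V_r$ form an integral domain in which $\E_r\neq 0$. After cancelling a power of $y_r$, we may therefore assume that $Q(y_2,\ldots,y_{r-1},0)$ is a nonzero polynomial. But (\ref{vanish}) gives $Q(\E_2,\ldots,\E_{r-1},0)=0$ on $V_{r-1}$, contrary to the induction hypothesis.
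\qed

\section{Some principal minors and a telescoping sum}

Fix $r$ with $2\le r\le k+1$, and let $p,q$ be as above. We have $q\le p$ and, since $k$ is even, $1\le p\le k/2$. Let $\mathbb{F}_r\in V_r$ be the form whose coordinates $u_m$, $-k\le m\le k$, are
\[
u_m=\begin{cases}
1 & \text{if } m=k-p+1 \text{ or } m=q-k-1\ ,\\
0 & \text{otherwise.}
\end{cases}
\]
Its matrix $U$ has a $p\times p$ identity block in the lower left corner, a $q\times q$ identity block in the upper right corner (absent if $q=0$), and zeros elsewhere.

\begin{Proposition}\label{valueprop}
We have
\[
\E_r(\mathbb{F}_r)=\pm\prod_{i=0}^{p-1}\binom{k}{i}^2\times
\begin{cases}
1 & \text{if } r=2p\ ,\\[1mm]
2\binom{k-1}{p-1} & \text{if } r=2p+1\ .
\end{cases}
\]
In particular, $\E_r(\mathbb{F}_r)\neq 0$.
\end{Proposition}

\noindent{\bf Proof:}
For an $r$-element subset $I$ of $\{0,\ldots,k\}$, write $M_I$ for the corresponding principal submatrix of a matrix $M$. Since $\E_r$ is the sum of the principal minors of size $r$, Proposition~\ref{matrixprop} gives
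\begin{equation}
\E_r(\mathbb{F}_r)=\sum_{|I|=r}\Big(\prod_{i\in I}w_i\Big)\det(J_I+U_I)\ .
\label{minors}
\end{equation}
Consider the $2p$-element set
\[
C=\{0,\ldots,p-1\}\cup\{k-p+1,\ldots,k\}\ ,
\qquad\text{for which}\qquad
\prod_{i\in C}w_i=\prod_{i=0}^{p-1}\binom{k}{i}^2\ .
\]
The $r-1$ ones of $U$ lie in $C\times C$, in distinct rows and distinct columns. Moreover, each element of $C$ is the row index or the column index of a one in the lower left block.

If $I$ does not contain $C$, then $U_I$ has at most $r-2$ nonzero entries. So $J_I+U_I$ has rank at most $r-1$, and $I$ contributes nothing to (\ref{minors}).

If $I$ contains $C$, then $U_I$ is a permutation matrix of size $r-1$ into which a zero row and a zero column have been inserted. In $J_I+U_I$ that row consists of ones. Subtracting it from the other rows, and then expanding along the inserted column, we get $\det(J_I+U_I)=\pm 1$.

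For $r=2p$ the only contribution comes from $I=C$, and the formula follows. For $r=2p+1$ the contributions come from $I=C\cup\{i\}$ with $p\le i\le k-p$. The matrix $U_I$ is the same for all these $i$, namely $U_C$ with a zero row and a zero column inserted in the middle. Therefore
\[
\E_r(\mathbb{F}_r)=\pm\Big(\prod_{i\in C}w_i\Big)\sum_{i=p}^{k-p}w_i\ .
\]
By Pascal's rule the last sum telescopes, and since $k$ is even we find
\[
\sum_{i=p}^{k-p}(-1)^i\left[\binom{k-1}{i-1}+\binom{k-1}{i}\right]
=(-1)^p\binom{k-1}{p-1}+(-1)^{k-p}\binom{k-1}{k-p}
=2(-1)^p\binom{k-1}{p-1}\ .
\]
This is the required factor.
\qed

\medskip
Proposition \ref{valueprop} supplies the hypothesis of Proposition \ref{flagprop}, and Theorem \ref{mainthm} follows.

\section{The quartic and the octavic}

For the quartic, $k=2$, the space $V_3$ has coordinates $a=u_2$ and $b=u_{-2}$. On this space
\[
W(J+U)=\begin{pmatrix}1&1&1+b\\-2&-2&-2\\1+a&1&1\end{pmatrix}\ ,
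\qquad \E_2=-(a+b+ab)\ ,\qquad \E_3=2ab\ .
\]
On the line $V_2=\{b=0\}$, the invariant $\E_3$ vanishes while $\E_2=-a$ does not.

For the octavic, $k=4$, the space $V_5$ has coordinates $a=u_4$, $b=u_{-4}$, $c=u_3$ and $e=u_{-3}$. Here $W={\rm diag}(1,-4,6,-4,1)$ and
\[
U=\begin{pmatrix}
0&0&0&e&b\\
0&0&0&0&e\\
0&0&0&0&0\\
c&0&0&0&0\\
a&c&0&0&0
\end{pmatrix}\ .
\]
Expanding the characteristic polynomial of $W(J+U)$ gives
\begin{align*}
\E_2&=-(a+b+ab)+8(c+e+ce)\ ,\\
\E_3&=2ab-8ae-8bc+24ce\ ,\\
\E_4&=16\,(c^2e^2+2c^2e+2ce^2-ae^2-bc^2)\ ,\\
\E_5&=96\,c^2e^2\ .
\end{align*}
One descends the flag by setting $e$, $c$, $b$, $a$ equal to zero, in this order. Each step kills the last surviving invariant, since
\[
\E_5|_{V_5}=96\,c^2e^2\ ,\qquad \E_4|_{V_4}=-16\,bc^2\ ,\qquad
\E_3|_{V_3}=2ab\ ,\qquad \E_2|_{V_2}=-a\ .
\]
The coefficients $96,-16,2,-1$ are the values $\E_r(\mathbb{F}_r)$ of Proposition \ref{valueprop}, for $r=5,4,3,2$.

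\section{What the argument does and does not give}

The proof that $\E_2,\ldots,\E_{k+1}$ are independent uses very little about binomial coefficients. For even $k$, it applies to the characteristic polynomial of $W(J+U)$ for any invertible diagonal matrix $W$ whose central sums $w_p+\cdots+w_{k-p}$, $1\le p\le k/2$, are nonzero.

On the other hand, algebraic independence is weaker than the regular sequence property, and we make no claim about the latter. The argument is also specific to $n=k$, because the flag starts at an operator of rank one. When $F=x_1^{2k}$, the operator $\mathcal{L}_n^F$ is a nonzero multiple of $x_1^k\,\partial^k/\partial x_2^k$ and has rank $n-k+1$. By equivariance the same holds for $(x_1-x_2)^{2k}$, so the rank bound behind (\ref{vanish}) fails for $n>k$. The conjectures of Dixmier and Abdesselam will require further ideas.

\end{document}
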